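# The sharp energy threshold for interpenetration in thin elastic plates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olbermann and Runa proved that almost everywhere injective deformations of a plate of thickness $h$, with energy $O(h^{1+\varepsilon})$ per unit thickness, cannot converge to a surface that crosses itself in the sense of the Brouwer degree. We replace their energy hypothesis by the optimal one, $o(h)$, and their degree condition by a necessary and sufficient condition: the possible limits are exactly the uniform limits of short embeddings. The result is quantitative. It determines the $\Gamma$-limit under the injectivity constraint for every energy scaling $h^\beta$ with $0<\beta<5/3$ and $\beta\neq1$.

## 1. Introduction

Let $S\subset\mathbb R^2$ be a bounded open set with Lipschitz boundary, not necessarily connected, and let $\Omega_h=S\times(-h/2,h/2)$. For $y\in W^{1,2}(\Omega_h;\mathbb R^3)$ define the energy and the overlap per unit thickness by
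$$
E_h(y)=\frac1h\int_{\Omega_h}\operatorname{dist}^2(\nabla y,SO(3)),\qquad
N_h(y)=\frac1h\inf\{|Z|:\ y\text{ is injective on }\Omega_h\setminus Z\}.
$$
Thus $N_h(y)=0$ if $y$ is a.e. injective. We write $y_h\to u$ if
$$\frac1h\int_{\Omega_h}|y_h(x,z)-u(x)|^2\,dx\,dz\to0 .$$
When $E_h(y_h)$ is bounded, this is equivalent to weak $W^{1,2}$ convergence of the vertical averages, which is the notion used in [OR].

### Previous results

Let $U_1,U_2\subset S$ be disjoint simply connected Lipschitz domains. Put $\hat U_1=\partial(U_1\times[0,1])$ and identify $U_1$ with $U_1\times\{0\}$. Following Olbermann and Runa, a Lipschitz map $u$ *interpenetrates* if $u|_{U_1}$ has a Lipschitz extension $\hat u:\hat U_1\to\mathbb R^3$ such that:

* $\hat u(\hat U_1\setminus U_1)$ misses $u(U_1)$ and has positive distance from $u(U_2)$;
* $x\mapsto\deg(\hat u,\hat U_1,u(x))$ takes two different values on subsets of $U_2$ of positive measure.

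Their main theorem [OR, Theorem 1] says that if $y_h\to u$, $u$ interpenetrates, and $E_h(y_h)\le Ch^{1+\varepsilon}$ for some $\varepsilon>0$, then $y_h$ is not a.e. injective for small $h$. Their proof gives $N_h(y_h)\ge ch$.

To my knowledge this is still the best result of its kind for plates. Pantz [P] proposed closures of embeddings as a model of non-interpenetration. Benešová, Campbell, Hencl and Kružík [BCHK] derived such a model for rods in the plane. They note that for plates the constrained $\Gamma$-limit was known only in a nearly rigid regime [B]. Without the constraint, Conti and Maggi [CM] proved that for $0<\beta<5/3$ the $\Gamma$-limit of $h^{-\beta}E_h$ is $0$ on short maps and $+\infty$ elsewhere.

### New results

A map $u\in W^{1,\infty}(S;\mathbb R^3)\subset C(\bar S;\mathbb R^3)$ is *short* if the operator norm satisfies $\|\nabla u\|\le1$ a.e. An *embedding* of a compact set $K$ is a map that is smooth near $K$, injective on $K$, and has injective differential on $K$. Define
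$$
\mathcal T=\overline{\{\text{embeddings }\bar S\to\mathbb R^3\}},\qquad
\mathcal A=\overline{\{\text{short embeddings }\bar S\to\mathbb R^3\}} .
$$
Closures, and the distance $d_\infty$ below, refer to the supremum norm.

**Theorem A.** There is $C=C(S)$ with the following property. If $y_h\to u$ along a sequence $h\to0$ and
$$\Lambda:=\liminf_{h\to0}\frac{E_h(y_h)+N_h(y_h)}h<\infty,$$
then $u$ is short, and
$$d_\infty(u,\mathcal T)\le C\Lambda,\qquad d_\infty(u,\mathcal A)\le C\Lambda^{1/2}.$$

A *polygon* will mean a compact planar surface $P$ with piecewise linear boundary, possibly disconnected, such that $\bar S\subset\operatorname{int}P$. An *origami map* is a continuous map $P\to\mathbb R^3$ that is an affine isometry on each triangle of a finite triangulation.

**Theorem B.** Let $\omega(h)\to\infty$ as $h\to0$, arbitrarily slowly.

1. Every $u\in\mathcal A$ is a uniform limit of orientation-preserving embeddings $y_h:\overline{\Omega_h}\to\mathbb R^3$ with $E_h(y_h)\le\omega(h)h^{5/3}$ for small $h$.
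2. Every short map is a uniform limit of a.e. injective Lipschitz maps $y_h$ with $\det\nabla y_h>0$ a.e. and $E_h(y_h)\le\omega(h)h$ for small $h$. For origami maps one can achieve $E_h(y_h)\le Ch$.

Together these give the optimal form of the Olbermann–Runa theorem.

**Corollary C.** The following are equivalent.

1. $u\in\mathcal A$.
2. $u$ is the limit of a sequence with $E_h(y_h)+N_h(y_h)=o(h)$.
3. $u$ is the limit of a sequence of a.e. injective maps with $E_h(y_h)=o(h)$.
4. $u$ is a uniform limit of embeddings of $\overline{\Omega_h}$ with $E_h(y_h)=o(h^\beta)$ for every $\beta<5/3$.

Section 7 shows that this contains the theorem of [OR], that it excludes limits which their degree condition does not detect, and that $o(h)$ cannot be replaced by $O(h)$.

Now let $W:\mathbb R^{3\times3}\to[0,\infty]$ be a Borel function with $W\ge c\operatorname{dist}^2(\cdot,SO(3))$. Assume that $W\le C_K\operatorname{dist}^2(\cdot,SO(3))$ on each compact $K\subset\{\det>0\}$. Put $I_h(y)=h^{-1}\int_{\Omega_h}W(\nabla y)$ if $y$ is a.e. injective, and $I_h(y)=+\infty$ otherwise.

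**Theorem D.**

1. For $1<\beta<5/3$, the $\Gamma$-limit of $h^{-\beta}I_h$ is $0$ on $\mathcal A$ and $+\infty$ elsewhere. The same holds if only homeomorphisms, or only embeddings, are admitted.
2. For every $\beta>1$, including the Kirchhoff scaling $\beta=2$, the lower $\Gamma$-limit is $+\infty$ outside $\mathcal A$.
3. For $\beta=1$, the lower and upper $\Gamma$-limits both vanish exactly on $\mathcal A$.
4. If $0<\beta<1$ and $W$ is bounded on bounded sets, the $\Gamma$-limit is $0$ on short maps and $+\infty$ elsewhere.

We do not compute the limit outside $\mathcal A$ when $\beta=1$, or on $\mathcal A$ when $\beta\ge5/3$.

As in [OR], the proof of Theorem A starts from geometric rigidity on balls of size $h$. The new steps are to bound the entire singular set of a mollified midsurface, to remove that set with Dehn's lemma, and to restore shortness by slightly squeezing $\mathbb R^3$. Theorem B(1) is an injective version of the ridge construction of [CM]. Theorem B(2) pinches cross-sections, a device used for a different purpose in [AKM].

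## 2. Tools

We use the following known results.

**(T1) Rigidity** [FJM, Theorem 3.1], combined with Poincaré's inequality. On a fixed ball $B\subset\mathbb R^3$, every $y\in W^{1,2}(B;\mathbb R^3)$ admits a rigid motion $A$ with
$$\|y-A\|_{W^{1,2}(B)}\le C\|\operatorname{dist}(\nabla y,SO(3))\|_{L^2(B)}.$$

**(T2) Lipschitz truncation** [EG, §6.6.3]. For $g\in W^{1,2}(B;\mathbb R^3)$ and $\tau>0$ there is a measurable set $G\subset B$, with $|B\setminus G|\le C\tau^{-2}\|g\|_{W^{1,2}}^2$, on which $|g|\le\tau$ and $g$ is $\tau$-Lipschitz.

**(T3) Dehn's lemma** [Pa]; see also [H, §3.1]. Let $M$ be a smooth 3-manifold, not necessarily compact. A smooth simple closed curve in $\partial M$ that is null-homotopic in $M$ bounds a smooth, properly embedded disc in $M$.

**(T4) Burago–Zalgaller theorem** [BZ]; see also [LT, §3]. Every embedding $f:P\to\mathbb R^3$ of a polygon with $\max\|\nabla f\|<1$ is a uniform limit of injective origami maps.

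**(T5) Origami approximation** [CM]; see also the Krat–Akopyan theorem [M, Theorem 5]. Every short map from a polygon to $\mathbb R^3$ is a uniform limit of origami maps.

Write $S_r=\{x\in S:\operatorname{dist}(x,\partial S)>r\}$. Patching the inward directions of the Lipschitz charts by a partition of unity, and multiplying by a constant, gives $X\in C_c^\infty(\mathbb R^2;\mathbb R^2)$ such that
$$
\psi_r=\mathrm{id}+rX\ \text{ is a diffeomorphism and }\ \psi_r(\bar S)\subset S_r\quad\text{for small }r>0. \tag{1}
$$

We denote planar discs by $D(x,r)$ and balls in $\mathbb R^3$ by $B(x,r)$, identifying $x$ with $(x,0)$. For a smooth map $v$ defined near $K\subset\mathbb R^2$, call $x\in K$ *regular for $v|_K$* if $\nabla v(x)$ has rank two and $v(x')\ne v(x)$ for all $x'\in K\setminus\{x\}$.

## 3. A midsurface with a small singular set

Fix a radial mollifier $\rho\in C_c^\infty(B(0,1/8))$ and let $\rho_h=h^{-3}\rho(\cdot/h)$. Consider the closed squares $Q$ of a grid of side $h/8$ whose centres $x_Q$ lie in $S_h$. Their union $U$ contains $S_{2h}$.

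**Proposition 1.** Suppose $E_h(y)+N_h(y)<\lambda h$, and set $v(x)=(\rho_h*y)(x,0)$. There are numbers $\varepsilon_Q\ge0$ and a family $\mathcal B$ of squares such that, with a universal constant $C$:

* **(a)** $\|\nabla v\|\le1+\varepsilon_Q$ on $Q$, and $h\sum_Q\varepsilon_Q^2\le C\lambda$;
* **(b)** $h\sum_{Q\in\mathcal B}(1+\varepsilon_Q)\le C\lambda$, and $\varepsilon_Q\le1$ for $Q\notin\mathcal B$;
* **(c)** every point of $U\setminus\bigcup\mathcal B$ is regular for $v|_U$.

*Proof.* Choose $Z$ such that $y$ is injective off $Z$ and $E_h(y)+|Z|/h<\lambda h$. Dilate domain and target by $1/h$, keeping the same notation. The plate now has thickness $1$ and the squares have side $1/8$. Put
$$
B_Q=B(x_Q,1/2),\qquad m_Q=\int_{B_Q}\operatorname{dist}^2(\nabla y,SO(3))+|Z\cap B_Q|.
$$
These balls have bounded overlap, so
$$\sum_Qm_Q\le C\lambda/h. \tag{2}$$

By (T1) there are rigid motions $A_Q$ with $\|y-A_Q\|_{W^{1,2}(B_Q)}^2\le Cm_Q$. Convolution with $\rho$ preserves affine maps. Hence
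$$
|v-A_Q(\cdot,0)|+\|\nabla(v-A_Q(\cdot,0))\|\le\varepsilon_Q:=C\sqrt{m_Q}\quad\text{on }D(x_Q,3/8). \tag{3}
$$
This proves (a).

Let $\tau=10^{-3}$. Call $Q$ *good* if $m_Q<\delta$ and *bad* otherwise. Here $\delta>0$ is a small universal constant, chosen in particular so that $\varepsilon_Q\le\tau$ on good squares.

We claim that if $x$ and $x'$ lie in good squares, then
$$
\begin{aligned}
|v(x)-v(x')|&\ge(1-\tau)|x-x'|&&\text{if }|x-x'|\le1/4,\\
|v(x)-v(x')|&>\tau&&\text{if }|x-x'|>1/4 .
\end{aligned}\tag{4}
$$
The first line follows from (3).

For the second, let $V_0=|B(0,1/8)|$ and let $Q$ be a good square containing $x$. Apply (T2) to $y-A_Q$ on $B_Q$, and put $F=(G\cap B(x,1/8))\setminus Z$. For small $\delta$ we have $|F|\ge0.9V_0$. On $F$ the map $y$ is bi-Lipschitz with lower constant $1-\tau$. Therefore $y(F)$ is measurable and
$$
|y(F)|\ge(1-\tau)^3|F|\ge0.8V_0,\qquad y(F)\subset B(v(x),1/8+2\tau).
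$$
Construct $F'$ in the same way at $x'$. The sets $F$ and $F'$ are disjoint and avoid $Z$, so their images are disjoint. If $|v(x)-v(x')|\le\tau$, both images lie in a ball of volume $(1+24\tau)^3V_0<1.6V_0$. This is impossible, which proves (4).

By (4), $v$ is injective on the union of the good squares. Also, any subset of $\mathbb R^3$ of diameter at most $\tau$ meets the images of at most $C$ good squares.

Let $Q$ be bad, so that $(1+\varepsilon_Q)^2\le Cm_Q$. Since $v$ is $(1+\varepsilon_Q)$-Lipschitz on $Q$, we can cut $Q$ into at most $Cm_Q$ subsquares whose images have diameter at most $\tau$. Thus $v(Q)$ meets the images of at most $Cm_Q$ good squares.

Let $\mathcal B$ consist of the bad squares and of those good squares whose image meets the image of a bad square. Then
$$\sum_{Q\in\mathcal B}(1+\varepsilon_Q)\le C\sum_{Q\text{ bad}}m_Q,$$
and (2) gives (b).

Finally, a point $x\in U\setminus\bigcup\mathcal B$ lies in a good square, so $\nabla v(x)$ has rank two by (3). If $v(x')=v(x)$, then $x'$ lies in no bad square, and (4) gives $x'=x$. This proves (c). ∎

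## 4. Removing singularities

**Lemma 2.** Let $K\subset\mathbb R^2$ be compact, let $D_1,\dots,D_k\subset\operatorname{int}K$ be disjoint closed discs, and let $\Sigma\subset\bigcup_j\operatorname{int}D_j$ be compact. Let $v$ be a smooth map from a neighbourhood of $K$ to $\mathbb R^3$ such that every point of $K\setminus\Sigma$ is regular for $v|_K$. Then for every open set $O\supset\bigcup_jv(D_j)$ there is an embedding $w$ of $K$ with
$$w=v\ \text{ on }K\setminus\textstyle\bigcup_j\operatorname{int}D_j,\qquad w(D_j)\subset O\ \text{ for all }j.$$

*Proof.* Let $s_j$ be the signed distance to $\partial D_j$, negative inside. Let $n$ be the unit normal of $v$ near these circles. Put
$$
T_j=\{v(x)+tn(x):\ s_j(x)^2+t^2\le\eta^2\},\qquad D_j'=\{s_j\le-\eta\}.
$$
All points near the circles $\partial D_j$ are regular. By the tubular neighbourhood theorem and compactness of $K$, the following hold for small $\eta>0$:

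* the $T_j$ are disjoint smooth solid tori in $O$;
* for $x\in K$, we have $v(x)\in T_j$ exactly when $|s_j(x)|\le\eta$, and $v(x)\in\operatorname{int}T_j$ exactly when $|s_j(x)|<\eta$;
* $v$ is transverse to $\partial T_j$, and $\Sigma\subset\bigcup_j\operatorname{int}D_j'$.

Define
$$
M=\Big(O\setminus\bigcup_j\operatorname{int}T_j\Big)\setminus v\Big(K\setminus\bigcup_j\operatorname{int}D_j\Big).
$$
This is an open subset of a smooth 3-manifold with boundary. It is disjoint from $v(K\setminus\bigcup_jD_j')$. By regularity it contains every $v(D_j')$. Thus the curves $c_j=v(\partial D_j')$ are disjoint smooth simple closed curves in $\partial M$, and each is null-homotopic in $M$.

By (T3), $c_1$ bounds a properly embedded disc $\Delta_1\subset M$. By uniqueness of collars we may arrange that $\Delta_1$ coincides with $v(D_1')$ near $c_1$.

The disc $\Delta_1$ is two-sided and simply connected. By van Kampen's theorem, the inclusion into $M$ of each component of $M\setminus\Delta_1$ is injective on fundamental groups. Hence $c_2,\dots,c_k$ remain null-homotopic in the 3-manifold $M\setminus\Delta_1$. Repeating the argument gives pairwise disjoint discs $\Delta_j\subset M$, each coinciding with $v(D_j')$ near its boundary $c_j$.

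Every diffeomorphism of a circle extends to the disc. Using collars again, choose diffeomorphisms $D_j'\to\Delta_j$ that equal $v$ near $\partial D_j'$. Define $w$ by these maps on the $D_j'$, and by $v$ elsewhere. Then $w$ is a smooth immersion. It is injective because the $\Delta_j$ are disjoint and lie in $M$. ∎

## 5. Proof of Theorem A

In this section constants depend only on $S$.

The vertical averages satisfy $\int_S(\|\nabla\bar y_h\|-1)_+^2\le E_h(y_h)$. By convexity and weak lower semicontinuity,
$$y_h\to u\ \text{ and }\ \liminf E_h(y_h)=0\quad\Longrightarrow\quad u\text{ is short}. \tag{5}$$

The set $S$ has finitely many components, and a short map sends each of them to a set of diameter at most $C$. Placing the components rigidly in distinct parallel planes near their images shows that $d_\infty(u,\mathcal A)\le C$. It therefore suffices, for some small $\lambda_0(S)>0$, to prove both estimates with $\Lambda$ replaced by an arbitrary $\lambda\in(\Lambda,\lambda_0)$.

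Pass to a subsequence with $E_h(y_h)+N_h(y_h)<\lambda h$ and $h<\lambda/4$. Apply Proposition 1 to obtain $v=v_h$.

**Step 1: $v$ is uniformly close to $u$.** Integrating along segments gives, for every convex $A\subset U$,
$$
\operatorname{diam}v(A)\le2\operatorname{diam}A+h\sum_{Q\in\mathcal B,\ Q\cap A\ne\emptyset}(1+\varepsilon_Q). \tag{6}
$$
Thus $v-u$ has oscillation at most $C\lambda$ on $D(x,\lambda/2)$ for each $x\in S_\lambda$. Since $u$ is short, Jensen's inequality gives
$$\int_{S_{2h}}|v-u|^2\le Ch^2+\frac Ch\int_{\Omega_h}|y_h-u|^2\to0 .$$
We may therefore fix $h$ so small that
$$|v-u|\le C\lambda\quad\text{on }S_\lambda. \tag{7}$$

**Step 2: an embedding close to $u$.** Start with the closed discs of radius $h$ centred at $x_Q$, $Q\in\mathcal B$. Whenever two discs meet, replace them by a disc that contains both and whose radius is at most the sum of their radii. This ends with disjoint closed discs of total diameter at most $C_1\lambda$. Each $Q\in\mathcal B$ lies in the interior of one of them.

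Put $r=(C_1+2)\lambda$, and let $D_1,\dots,D_k$ be those discs that meet $\overline{S_r}$. Choose a compact neighbourhood $K\subset S_\lambda$ of $\overline{S_r}\cup\bigcup_jD_j$ that misses the other discs.

By (6), $\sum_j\operatorname{diam}v(D_j)\le C\lambda$. So $\bigcup_jv(D_j)$ is contained in a finite union $O$ of open balls of total diameter at most $C\lambda$. Lemma 2, with $\Sigma=K\cap\bigcup\mathcal B$, gives an embedding $w$ of $K$.

The connected sets $w(D_j)$ and $v(D_j)$ intersect, so they lie in the same component of $O$. Hence $|w-v|\le C\lambda$ on $K$. By (1), $f=w\circ\psi_r$ is an embedding of $\bar S$. From (7) and $|u\circ\psi_r-u|\le Cr$ we obtain
$$\|f-u\|_\infty\le C\lambda . \tag{8}$$
This is the first estimate.

**Step 3: making $f$ short.** Dehn's lemma gives no quantitative bound on $\nabla w$ in the discs. We use instead that their images have small projections onto all three coordinate axes. For $i=1,2,3$ put
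$$
b_i(t)=\max\Big(\{0\}\cup\{1-\|\nabla f(x)\|^{-1}:\ x\in\bar S,\ f_i(x)=t\}\Big).
$$
This function is upper semicontinuous and $\sup b_i<1$. It vanishes outside the compact set $f_i(\bar S)$, which has measure at most $C$ by (8).

Let $\pi_i$ be the $i$-th coordinate projection. If $\psi_r(x)\in\bigcup_jD_j$, then $f_i(x)\in\pi_i(O)$. Otherwise $w=v$ near $\psi_r(x)$, this point lies in a square $Q\notin\mathcal B$, and $\|\nabla f(x)\|\le(1+\varepsilon_Q)(1+C\lambda)$. Consequently
$$
b_i^2\le\mathbf 1_{\pi_i(O)}+C\lambda^2\mathbf 1_{f_i(\bar S)}+2\sum_{Q\notin\mathcal B}\varepsilon_Q^2\mathbf 1_{\pi_i(v(Q))} .
$$
Here $|\pi_i(O)|\le C\lambda$, and $|\pi_i(v(Q))|\le h$ for $Q\notin\mathcal B$. Proposition 1(a) gives $\int b_i^2\le C\lambda$. By the Cauchy–Schwarz inequality, $\int b_i\le C\sqrt\lambda$.

By upper semicontinuity we can choose $\tilde b_i\in C_c^\infty(\mathbb R)$ with $b_i\le\tilde b_i<1$ and $\int\tilde b_i\le C\sqrt\lambda$. Define
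$$\Phi_i(\xi)=\xi_i-\int_{-\infty}^{\xi_i}\tilde b_i(t)\,dt .$$
Then $\Phi$ is a diffeomorphism of $\mathbb R^3$ with $|\Phi-\mathrm{id}|\le C\sqrt\lambda$, and
$$\|\nabla\Phi(f(x))\|=\max_i\big(1-\tilde b_i(f_i(x))\big)\le\|\nabla f(x)\|^{-1}.$$
So $\Phi\circ f$ is a short embedding within $C\sqrt\lambda$ of $u$. ∎

## 6. Recovery sequences

In this section constants may depend on the origami map $p$, but not on $h$.

**Proposition 3.** Let $p:P\to\mathbb R^3$ be an injective origami map. For small $h$ there are embeddings $y_h$ of $\overline{\Omega_h}$, with gradients in a fixed compact subset of $\{\det>0\}$, such that
$$\|y_h-p\|_\infty\le Ch^{1/3},\qquad E_h(y_h)\le Ch^{5/3}.$$

*Proof.* An injective piecewise affine map of a compact polyhedron is bi-Lipschitz for the Euclidean distances. We first smooth $p$ while keeping this property uniformly in $h$, and then thicken the resulting surface. Let $V$ be the vertex set of the triangulation.

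**Step 1: the edges.** For an interior edge $e$ of length $l$, choose orthonormal coordinates in domain and target such that $e=[0,l]\times\{0\}$ and, on the two adjacent triangles,
$$p(x)=(x_1,\gamma_0(x_2)),\qquad\gamma_0(t)=(at,b|t|),\qquad a^2+b^2=1 .$$
Since $p$ is injective, we can take $a>0$. Put $d=\min(x_1,l-x_1)$. Fix $\kappa>0$ so small that each rhombus $R_e=\{|x_2|\le\kappa d\}$ lies in the two triangles adjacent to $e$, and meets other edges and other rhombi only at the endpoints of $e$.

There is a smooth, bi-Lipschitz, unit-speed curve $\gamma:\mathbb R\to\mathbb R^2$ with $\gamma=\gamma_0$ for $|t|\ge1$. If $b=0$, take $\gamma=\gamma_0$. Otherwise consider graphs of smooth functions that equal $(b/a)|\xi|$ outside a compact subset of $(-a,a)$. Rounding the corner gives length less than $2$ over $[-a,a]$. Adding a suitable multiple of a bump function gives length exactly $2$. Parametrize this graph by arclength.

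Set $\alpha(t)=\frac12(t^2-|\gamma(t)|^2)$. Both $\alpha$ and $\gamma-t\gamma'$ vanish for $|t|\ge1$, and
$$\alpha'+\gamma'\cdot(\gamma-t\gamma')=0. \tag{9}$$

Fix a smooth positive function $g$ on $(0,\infty)$ with $g(t)=t$ for $t\le1$ and $g(t)=t^{2/3}$ for $t\ge2$. Fix a smooth $\chi:[0,l]\to[0,1]$ equal to $1$ on $[0,l/3]$ and to $0$ on $[2l/3,l]$. For a small $\epsilon>0$ define the ridge width
$$
\sigma(x_1)=\epsilon h\Big[\chi(x_1)\,g\Big(\frac{x_1}h\Big)+(1-\chi(x_1))\,g\Big(\frac{l-x_1}h\Big)\Big].
$$
With constants independent of $\epsilon$ and $h$,
$$\sigma\asymp\epsilon\min(d,h^{1/3}d^{2/3}),\qquad|\sigma^{(j)}|\le C\sigma d^{-j}\quad(j=1,2,3). \tag{10}$$
In particular, the lens $L_e=\{0<x_1<l,\ |x_2|<\sigma(x_1)\}$ lies in $R_e$ if $\epsilon$ is small.

With $t=x_2/\sigma(x_1)$, define
$$v(x)=\big(x_1+\sigma\sigma'\alpha(t),\ \sigma\gamma(t)\big)\quad\text{on }R_e\setminus V,$$
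and put $v=p$ at all remaining points. This formula agrees with $p$ outside $L_e$. Hence $v$ is continuous on $P$ and smooth on $\operatorname{int}P\setminus V$. We compute
$$
\partial_1v=\big(1+\sigma\sigma''\alpha+\sigma'^2(\alpha-t\alpha'),\ \sigma'(\gamma-t\gamma')\big),\qquad
\partial_2v=(\sigma'\alpha',\ \gamma').
$$
By (9), the terms of first order in $\sigma'$ cancel in $\partial_1v\cdot\partial_2v$. Thus (10) gives, on $L_e$,
$$
|v-p|\le C\sigma,\qquad|\nabla v^T\nabla v-I|\le C(\sigma/d)^2,\qquad|\nabla^2v|\le C/\sigma. \tag{11}
$$

We claim that, for small $\epsilon$,
$$|v(x)-v(x')|\ge c|x-x'|\qquad(x,x'\in P). \tag{12}$$

Suppose first that $x$ and $x'$ lie in the same rhombus. The first component of $v$ differs from $x_1$ by a $C\epsilon$-Lipschitz function. The map $\sigma\gamma(x_2/\sigma)$, considered on $(0,l)\times\mathbb R$, is $C\epsilon$-Lipschitz in $x_1$ and uniformly bi-Lipschitz in $x_2$. These facts give (12).

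Suppose next that no rhombus contains both points. If $x\in L_e$, then $x'\notin R_e$, so $|x-x'|\ge c\,d(x)$. By (10) and (11), $|v(x)-p(x)|\le C\epsilon|x-x'|$. This bound is trivial if $x$ lies in no lens, and the same bound holds at $x'$. Now (12) follows because $p$ is bi-Lipschitz.

From now on $\epsilon$ is fixed.

**Step 2: the vertices.** Let $q$ be an interior vertex. Since $\sigma=\epsilon d$ for $d\le h$, we have
$$v(x)=p(q)+k(x-q)\quad\text{on }D(q,h),$$
where $k:\mathbb R^2\to\mathbb R^3$ is independent of $h$, positively 1-homogeneous, bi-Lipschitz, and smooth away from $0$.

Multiply $k$ by a smooth cutoff that vanishes near $0$ and equals $1$ outside the unit disc, and call the result $k_0$. Since $|k(x)|\ge c|x|$, all points outside some disc are regular for $k_0$. Choose a larger disc $D=\overline{D(0,R)}$ and an open ball $O\supset k_0(D)$. Then choose a still larger closed disc $K$ with $k(\mathbb R^2\setminus K)\cap O=\emptyset$.

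Lemma 2 now yields a smooth injective immersion $\tilde k:\mathbb R^2\to\mathbb R^3$ equal to $k$ outside $D$. Its first and second derivatives are bounded. It is also bi-Lipschitz. For two points in a large disc this follows from compactness. For two points outside $D$ it follows from $\tilde k=k$. For one point in $D$ and one far away it follows from the boundedness of $\tilde k-k$.

On each $D(q,h)$ replace $v$ by
$$p(q)+\eta h\,\tilde k\Big(\frac{x-q}{\eta h}\Big),$$
with a small fixed $\eta>0$. This changes $v$ only in $D(q,R\eta h)\subset D(q,h/2)$, and by at most $C\eta h$.

Estimate (12) persists with a smaller constant. For two points in $D(q,h)$, use that $\tilde k$ is bi-Lipschitz. Any other pair containing a changed point has distance at least $h/2$, so the error is at most $C\eta|x-x'|$.

Define
$$\ell(x)=h^{1/3}(h+\operatorname{dist}(x,V))^{2/3},\qquad A_h=\bigcup_eL_e\cup\bigcup_{q\in V}D(q,h).$$
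The function $\ell$ is 1-Lipschitz and $h\le\ell\le Ch^{1/3}$. On $L_e$, outside the discs $D(q,h)$, we have $\sigma\asymp\ell$ and $(\sigma/d)^2\asymp h/\ell$. So, on a fixed neighbourhood $S'\Subset\operatorname{int}P$ of $\bar S$, the map $v$ is smooth and satisfies (12), $|v-p|\le Ch^{1/3}$, and
$$|\nabla v^T\nabla v-I|+h|\nabla^2v|\le C\,\frac h\ell\,\mathbf 1_{A_h}. \tag{13}$$
Moreover,
$$
\int_{A_h}\frac{h^2}{\ell^2}\le Ch^2+C\sum_e\int_0^l\frac{h^2}{h^{1/3}d^{2/3}}\,dx_1\le Ch^{5/3}. \tag{14}
$$

**Step 3: thickening.** Let $n=\partial_1v\times\partial_2v/|\partial_1v\times\partial_2v|$ and $Y(x,z)=v(x)+zn(x)$. By (12) and (13), $|\nabla n|\le C\mathbf 1_{A_h}/\ell$.

We claim that, for a small fixed $c_0\in(0,1)$, the map $Y$ is injective on
$$\{(x,z):\ x\in\bar S,\ |z|\le c_0\ell(x)\}.$$
Suppose $Y(x,z)=Y(x',z')$ with $\ell(x')\le\ell(x)$. Put
$$\xi=v(x')-v(x)=zn(x)-z'n(x').$$
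By (12), $|x-x'|\le Cc_0\ell(x)\le\ell(x)/2$. For small $h$ the segment $[x,x']$ therefore lies in $S'$, and $\ell\ge\ell(x)/2$ on it. Taylor's formula and (13) give
$$|\xi\cdot n(x)|+|\xi\cdot n(x')|\le C|x-x'|^2/\ell(x).$$
Hence
$$c^2|x-x'|^2\le|\xi|^2=z\,\xi\cdot n(x)-z'\,\xi\cdot n(x')\le Cc_0|x-x'|^2 .$$
For small $c_0$ this forces $x=x'$, and then $z=z'$. After decreasing $c_0$, the gradient $\nabla Y=(\nabla v\,|\,n)+z(\nabla n\,|\,0)$ lies in a fixed compact subset of $\{\det>0\}$ on the same set.

Choose a smooth function $\theta:\mathbb R^2\to[c_0,1]$ with $|\nabla\theta|\le C/h$, equal to $c_0$ where $\operatorname{dist}(x,V)\le c_0^{-3/2}h$ and equal to $1$ where $\operatorname{dist}(x,V)\ge2c_0^{-3/2}h$. Then $h\theta\le c_0\ell$. Therefore
$$y_h(x,z)=Y(x,\theta(x)z)$$
is an embedding of $\overline{\Omega_h}$. Its gradient lies in a fixed compact subset of $\{\det>0\}$, and $|y_h-p|\le Ch^{1/3}$.

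The set $\{\theta\ne1\}$ has area at most $Ch^2$. Outside it, (13) gives
$$\operatorname{dist}(\nabla y_h,SO(3))\le C(h/\ell)\mathbf 1_{A_h}.$$
Now (14) yields $E_h(y_h)\le Ch^{5/3}$. ∎

**Proposition 4.** Let $p$ be any origami map. There are a.e. injective, uniformly Lipschitz maps $y_h$ with $\det\nabla y_h>0$ a.e. and $|y_h-p|\le Ch$, such that $\nabla y_h\in SO(3)$ outside a set of volume $Ch^2$. In particular $E_h(y_h)\le Ch$.

*Proof.* After subdivision, $p$ is a simplicial map onto a simplicial complex in $\mathbb R^3$ [RS, Chapter 2]. So each triangle $T_1,\dots,T_J$ of $P$ is mapped isometrically onto a triangle of that complex.

For distinct triangles $\Delta,\Delta'$ of the complex, $\Delta\cap\Delta'$ is empty or a proper face of each. Hence $\operatorname{dist}(\xi,\Delta')\ge c\operatorname{dist}(\xi,\partial\Delta)$ for $\xi\in\Delta$. It follows that, for small $\kappa>0$, the sets
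$$\Pi_\Delta=\{\xi+t\nu_\Delta:\ \xi\in\Delta\setminus\partial\Delta,\ |t|\le\kappa\operatorname{dist}(\xi,\partial\Delta)\}$$
are pairwise disjoint. Here $\nu_\Delta$ is a unit normal of $\Delta$.

On $T_j$ put $n_j=\partial_1p\times\partial_2p$ and
$$
\theta(x)=\min\Big\{1,\frac{\kappa\operatorname{dist}(x,\partial T_j)}{(J+1)h}\Big\},\qquad
y_h(x,z)=p(x)+\theta(x)(z+jh)\,n_j .
$$
The map $y_h$ is continuous across edges, has uniformly bounded gradient, and has Jacobian $\theta$. Its gradient is a rotation wherever $x$ is farther than $Ch$ from the edges.

Suppose $y_h(x,z)=y_h(x',z')$ with $x\in\operatorname{int}T_j$ and $x'\in\operatorname{int}T_{j'}$. Since the sets $\Pi_\Delta$ are disjoint, $p(T_j)=p(T_{j'})$. Projecting onto this triangle gives $p(x)=p(x')$, and hence $\theta(x)=\theta(x')>0$. Comparing distances from its plane gives $z+jh=z'+j'h$. As $|z|,|z'|<h/2$, we conclude that $j=j'$, $z=z'$ and $x=x'$. ∎

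**Proof of Theorem B.** A short embedding of $\bar S$, multiplied by a factor slightly less than $1$, is an embedding of some polygon with gradient norm less than $1$. By (T4), every $u\in\mathcal A$ is therefore a uniform limit of injective origami maps $p_m$.

If $u$ is merely short, then $(1+Cr)^{-1}u\circ\psi_r$ is short on a neighbourhood of $\bar S$ and tends uniformly to $u$ as $r\to0$. By (T5), $u$ is a uniform limit of origami maps $p_m$.

Apply Proposition 3 to $p_m$ in the first case and Proposition 4 in the second. Let $C_m$ be the constant in the energy bound. Choose $h_m\downarrow0$ such that, for $h<h_m$, the construction is defined, lies within $1/m$ of $p_m$, and $C_m\le\omega(h)$. Use the construction for $p_m$ when $h_{m+1}\le h<h_m$. ∎

**Proof of Corollary C.** Theorem B with $\omega(h)=\log(1/h)$ gives $1\Rightarrow4$. The implications $4\Rightarrow3\Rightarrow2$ are immediate. Theorem A with $\Lambda=0$ gives $2\Rightarrow1$. ∎

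**Proof of Theorem D.** We have $I_h\ge c(E_h+N_h)$. All lower bounds therefore follow from Theorem A and (5).

The maps of Proposition 3 satisfy $I_h\le Ch^{5/3}$, because their gradients stay in a compact subset of $\{\det>0\}$. If $W$ is bounded on bounded sets, the maps of Proposition 4 satisfy $I_h\le Ch$. The diagonal argument above, with $\omega(h)=\log(1/h)$, gives the recovery sequences. ∎

## 7. Comparison with the Olbermann–Runa theorem

### Their theorem is a special case

Suppose $u$ interpenetrates. Restrict all maps to the parts of the plate over $U_1$ and $U_2$, and translate one part so that the closures are disjoint. This increases neither $E_h$ nor $N_h$. We may thus take $S=U_1\cup U_2$. We claim that $u\notin\mathcal T$.

Choose $a,b\in U_2$ at which the degrees are defined and differ. For an embedding $f$ close to $u$, put
$$\hat f(x,t)=\hat u(x,t)+f(x)-u(x)\quad\text{on }\hat U_1.$$
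The connected set $f(U_2)$ misses $\hat f(U_1)=f(U_1)$ by injectivity. It misses $\hat f(\hat U_1\setminus U_1)$ if $\|f-u\|_\infty$ is small. So $\hat f$ has the same degree at $f(a)$ and at $f(b)$. This contradicts the stability of the degree under small uniform perturbations, and proves the claim.

Theorem A now gives, for every sequence $y_h\to u$,
$$\liminf_{h\to0}\frac{E_h(y_h)+N_h(y_h)}h\ge c\,d_\infty(u,\mathcal T)>0 .$$
In particular, the conclusion of [OR, Theorem 1] holds whenever $E_h(y_h)\le c_uh$ for a sufficiently small constant $c_u>0$.

### The threshold and the linear estimate are optimal

Let $U_1=(-2,2)^2$, with $u(x)=(x,0)$ there. Let $U_2$ be a distant unit square and let $0<t<1/2$. Let $u$ map $U_2$ rigidly into a vertical plane, with one diagonal running from $-te_3$ to $(\sqrt2-t)e_3$.

The extension $\hat u(x,s)=(x,2s)$ shows that $u$ interpenetrates. Nevertheless, Proposition 4 gives a.e. injective maps $y_h\to u$ with $E_h(y_h)\le Ch$. So the theorem of [OR] is false for $\varepsilon=0$, and $o(h)$ cannot be replaced by $O(h)$ in Corollary C.

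Rigid thickening of both squares gives $E_h=0$ and $\Lambda\le2t$. On the other hand, $d_\infty(u,\mathcal T)\ge t/2$. Indeed, define $a(s)\in\bar U_2$ by $u(a(s))=-se_3$ for $|s|\le t$. If $f$ is continuous and $\|f-u\|_\infty<t/2$, then
$$(x,s)\mapsto f(x)-f(a(s))$$
differs from the identity on $[-t,t]^3$ by less than $t$. By Brouwer's theorem it has a zero, so $f$ is not injective. Letting $t\to0$ shows that the linear dependence on $\Lambda$ in the first estimate of Theorem A is optimal.

### The degree condition misses some obstructions

Let $S$ be the unit disc in $\mathbb C$, and consider the short map $u(\zeta)=(\zeta^2/2,0)$.

This map does not interpenetrate for any choice of $U_1,U_2,\hat u$. Its image is planar, so for small $t>0$ the connected set $u(U_2)+te_3$ would miss all of $\hat u(\hat U_1)$. Letting $t\to0$ shows that the degree takes only one value.

However, $d_\infty(u,\mathcal T)\ge1/4$. To see this, let $f=u+g$ be continuous with $\|g\|_\infty<1/4$. For $(a,b)$ in the 3-sphere $\partial(\bar S\times\bar S)$, put
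$$\zeta_\pm=\tfrac12(a\bar b\pm b),\qquad G(a,b)=(a/2,0)+g(\zeta_+)-g(\zeta_-)\in\mathbb R^3.$$
The map $G$ is odd, so it has a zero by the Borsuk–Ulam theorem. At this zero $|a|<1$, and hence $|b|=1$. Then $u(\zeta_+)-u(\zeta_-)=(a/2,0)$. It follows that $f(\zeta_+)=f(\zeta_-)$, although $\zeta_+-\zeta_-=b\ne0$.

By Theorem A, every a.e. injective sequence converging to this $u$ has $E_h(y_h)\ge ch$ for small $h$. The theorem of [OR] gives no information about this map.

## References

[AKM] S. Almi, S. Krömer, A. Molchanova, *A new example for the Lavrentiev phenomenon in nonlinear elasticity*, arXiv:2309.08288.

[BCHK] B. Benešová, D. Campbell, S. Hencl, M. Kružík, *Non-interpenetration of rods derived by Γ-limits*, arXiv:2402.05601.

[B] M. Bresciani, *Linearized von Kármán theory for incompressible magnetoelastic plates*, Math. Models Methods Appl. Sci. 31 (2021).

[BZ] Yu. D. Burago, V. A. Zalgaller, *Isometric piecewise-linear embeddings of two-dimensional manifolds with a polyhedral metric into $\mathbb R^3$*, St. Petersburg Math. J. 7 (1996), 369–385.

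[CM] S. Conti, F. Maggi, *Confining thin elastic sheets and folding paper*, Arch. Ration. Mech. Anal. 187 (2008), 1–48.

[EG] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[FJM] G. Friesecke, R. D. James, S. Müller, *A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity*, Comm. Pure Appl. Math. 55 (2002), 1461–1506.

[H] A. Hatcher, *Notes on Basic 3-Manifold Topology*.

[LT] F. Lazarus, F. Tallerie, *A universal triangulation for flat tori*, arXiv:2203.05496.

[M] B. Minemyer, *Approximating continuous maps by isometries*, arXiv:1508.00435.

[OR] H. Olbermann, E. Runa, *Interpenetration of matter in plate theories obtained as Γ-limits*, ESAIM Control Optim. Calc. Var. 23 (2017); arXiv:1310.2865.

[P] O. Pantz, *The modeling of deformable bodies with frictionless (self-)contacts*, Arch. Ration. Mech. Anal. 188 (2008), 183–212.

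[Pa] C. D. Papakyriakopoulos, *On Dehn's lemma and the asphericity of knots*, Ann. of Math. 66 (1957), 1–26.

[RS] C. P. Rourke, B. J. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.
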